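# Exact gain limits for higher-order nonclassicality in transient linear amplifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival of nonclassical features in a phase-insensitive linear amplifier with arbitrary time-dependent pumping is studied to all orders in the field moments. It is proved that, for any input state of any number of modes, no moment test of order $k$ detects nonclassicality once the gain reaches $G_k=1/(1-2^{-1/k})$, and that this number cannot be lowered. The familiar limit 2 for squeezing and subPoissonian statistics is the case $k=1$. The exact threshold for moment tests of entanglement is also derived, together with conditions under which the output moments are those of a classical field. As an application, the lifetime of each order of nonclassicality is found for an amplifier switched from damping to gain.

## 1 Introduction

A phase-insensitive amplifier adds noise to the field it amplifies [1,2], and this noise erases the nonclassical features of the input. The best known expression of this fact is the cloning limit: squeezing and subPoissonian statistics do not survive a gain $G=2$ [3,4]. Maniscalco, Piilo, Vitanov and Stenholm [5] examined this limit for an amplifier that passes smoothly from damping to amplification. They solved the master equation with time-dependent rates and found numerically that the value 2 still bounds the gain for these two effects.

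Other nonclassical effects are more robust. Amplitude-squared squeezing [6] and certain higher-order photon statistics [7] persist slightly beyond $G=2$. Nha, Milburn and Carmichael [8] showed that, in an ideal amplifier, every pure non-Gaussian single-mode state stays nonclassical at any gain. For a one-photon input they also plotted the critical gains of photon-counting tests, which grow with the order of the test. These results concern particular states or particular tests. To our knowledge, no limit is known that covers all inputs and all tests of a given higher order.

In this paper we find that limit exactly. A test of order $k$ checks the sign of $\langle:\!f^\dagger f\!:\rangle$, where each term of $f$ has at most $k$ annihilation and at most $k$ creation operators. We prove that, for every pump history, every number of modes and every input, all such tests fail when

$$
G\ \ge\ G_k=\frac{1}{1-2^{-1/k}}=2,\ 3.414,\ 4.847,\ 6.285,\ \dots \tag{1}
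$$

For an ideal amplifier with any smaller gain we construct a multimode input that is detected. The same numbers govern the detection of entanglement by moments of the partially transposed state. For a single mode we determine the optimal gain within a factor 2.17 at every order.

Section 2 reviews the moment criteria and the known limits. Section 3 gives the output moments in the transient regime. In Sec. 4 we derive the gain limits and show that they are sharp, and in Sec. 5 we apply them to the onset of amplification. Section 6 contains the conclusions.

## 2 Review on gain limits of phase-insensitive amplifiers

Consider $N$ modes with annihilation operators $a_j$. For a polynomial $p$ in the amplitudes $\alpha_j,\bar\alpha_j$, let $:\!p\!:$ be the corresponding normally ordered operator. A state is classical if it is a mixture of coherent states, and in that case

$$
\langle:\!|f|^2\!:\rangle\ge0 \tag{2}
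$$

for every polynomial $f$. Violations of Eq. (2) are the standard moment criteria of nonclassicality [9–11].

We denote by $\mathcal P_{k,l}$ the polynomials of degree at most $k$ in $(\alpha_1,\dots,\alpha_N)$ and at most $l$ in $(\bar\alpha_1,\dots,\bar\alpha_N)$. A state is *nonclassical at order $k$* if Eq. (2) fails for some $f\in\mathcal P_{k,k}$.

Order 1 includes squeezing, with $f=\alpha+\bar\alpha-c$, and subPoissonian statistics, with $f=|\alpha|^2-c$. Order 2 includes amplitude-squared squeezing, with $f=\alpha^2+\bar\alpha^2-c$. Order $k$ includes the $(k+1)\times(k+1)$ matrices of factorial moments [9], and the full matrix of normally ordered moments of total degree up to $2k$ [10]. Nonnegative polynomials that are not sums of squares provide further tests [12], which we treat in Sec. 4.4.

An amplifier rescales the $P$ function and convolves it with a Gaussian. We call $\nu$ the variance of this Gaussian referred to the input. For the ideal amplifier $\nu=1-1/G$. The output is classical precisely when $\nu$ reaches the nonclassical depth of the input [8,13]. This happens for all Gaussian inputs when $\nu\ge1/2$, and for all inputs when $\nu\ge1$.

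Entanglement behaves similarly. If both parties amplify, Gaussian entanglement is lost at $G=2$ [14,15], whereas non-Gaussian entanglement can survive any gain [8,15,16]. Thus the interval $1/2\le\nu<1$ contains all the effects beyond the cloning limit. We shall see that the points $\nu=2^{-1/k}$ divide it according to the order of the test required.

## 3 Transient regime of linear amplification

### 3.1 The master equation and its solution

We let each mode obey the master equation of Ref. [5],

$$
\frac{d\rho}{dt}=\sum_{j=1}^N\Big(A_j(t)\,\mathcal D[a_j^\dagger]+C_j(t)\,\mathcal D[a_j]\Big)\rho, \tag{3}
$$

where $\mathcal D[X]\rho=X\rho X^\dagger-\frac12(X^\dagger X\rho+\rho X^\dagger X)$. The rates are arbitrary nonnegative, piecewise continuous functions. The input may be entangled among the modes. The gain and the noise parameter of mode $j$ are

$$
G_j(t)=e^{\int_0^t(A_j-C_j)\,dt'},\qquad \nu_j(t)=\int_0^t\frac{A_j(t')}{G_j(t')}\,dt'. \tag{4}
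$$

For each mode, Eq. (3) gives

$$
\frac{d}{dt}\langle a^{\dagger r}a^s\rangle=\frac{r+s}{2}(A-C)\langle a^{\dagger r}a^s\rangle+rsA\,\langle a^{\dagger r-1}a^{s-1}\rangle .
$$

Put $\partial_j=\partial/\partial\alpha_j$, $\bar\partial_j=\partial/\partial\bar\alpha_j$, $\Lambda_j=\partial_j\bar\partial_j$ and $\Lambda=\sum_j\Lambda_j$. Let $p_G$ be the polynomial obtained from $p$ by the substitution $\alpha_j\to\sqrt{G_j}\,\alpha_j$. Differentiation in $t$ shows that the moment equations are solved by

$$
\langle:\!p\!:\rangle_{\rm out}=\big\langle:\!e^{\sum_j\nu_j\Lambda_j}p_G\!:\big\rangle_{\rm in}. \tag{5}
$$

This is the solution of Ref. [5], written for moments. The exponential series terminates because $p$ is a polynomial.

Let $\mathbb E$ denote the average over the Husimi function $Q(\alpha)=\pi^{-N}\langle\alpha|\rho_{\rm in}|\alpha\rangle$. It corresponds to antinormal ordering [17], so $\mathbb E[p]=\langle:\!e^{\Lambda}p\!:\rangle_{\rm in}$. Hence

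$$
\langle:\!p\!:\rangle_{\rm out}=\mathbb E\big[e^{\sum_jx_j\Lambda_j}p_G\big],\qquad x_j=\nu_j-1. \tag{6}
$$

Whenever a polynomial of total degree at most $2q$ is averaged, we assume $\langle\hat n^q\rangle_{\rm in}<\infty$, where $\hat n$ is the total photon number. Such averages are linear in $\rho_{\rm in}$, and on vectors they are continuous in the norm $\|(\hat n+1)^{q/2}\psi\|$. It is therefore enough to prove linear inequalities between them for pure inputs $|\psi\rangle$ of bounded photon number.

### 3.2 Noise of the output field

We drop the mode index. Integrating $d(1/G)/dt=(C-A)/G$ between $t_1$ and $t\ge t_1$, we get

$$
\nu(t)=\nu(t_1)+\frac1{G(t_1)}-\frac1{G(t)}+\int_{t_1}^t\frac{C}{G}\,dt'. \tag{7}
$$

In particular, for $t_1=0$,

$$
\nu=1-\frac1G+\int_0^t\frac CG\,dt'\ \ge\ 1-\frac1G, \tag{8}
$$

with equality for the ideal amplifier, $C=0$. The added noise of Caves [2] is $\nu-\frac12(1-1/G)$. Unlike the gain, $\nu$ never decreases in time.

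When the modes see different amplifiers, we write $\nu=\min(1,\nu_1,\dots,\nu_N)$.

## 4 Nonclassical properties of the output field

### 4.1 Gain limit at arbitrary order

For $\nu_j<1$, Eq. (6) removes noise from the Husimi function, so positivity is not automatic. We have to find how much noise can be removed.

Write $\|g\|^2=\mathbb E|g|^2$. For real vectors $x,y$ define

$$
D_{x,y}(g)=\sum_{\lambda,\mu}\frac{x^\lambda y^\mu}{\lambda!\,\mu!}\,\big\|\partial^\lambda\bar\partial^\mu g\big\|^2, \tag{9}
$$

where $\lambda,\mu$ run over multi-indices. By the Leibniz rule, $\Lambda_j$ acts on a product $\bar f f$ as the sum of four commuting operators. Two of them apply $\Lambda_j$ to one factor. The other two apply $\partial_j$ to one factor and $\bar\partial_j$ to the other. Exponentiating these four operators in Eq. (6) gives

$$
\langle:\!|f|^2\!:\rangle_{\rm out}=D_{x,x}(g),\qquad g=e^{\sum_jx_j\Lambda_j}f_G. \tag{10}
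$$

The map $f\mapsto g$ is invertible on $\mathcal P_{k,l}$.

The binomial theorem yields

$$
D_{x+x',\,y+y'}(g)=\sum_{\lambda,\mu}\frac{x'^\lambda y'^\mu}{\lambda!\,\mu!}\,D_{x,y}\big(\partial^\lambda\bar\partial^\mu g\big). \tag{11}
$$

The space $\mathcal P_{k,l}$ is closed under differentiation. So if $D_{x,y}\ge0$ on this space, increasing any components of $x$ and $y$ cannot decrease $D_{x,y}(g)$. We may therefore concentrate on

$$
S(u,v;g)=\sum_{\lambda,\mu}\frac{(-u)^{|\lambda|}(-v)^{|\mu|}}{\lambda!\,\mu!}\,\big\|\partial^\lambda\bar\partial^\mu g\big\|^2,\qquad 0\le u,v\le1. \tag{12}
$$

Let us first take $v=0$. As in the theory of heterodyne detection [18], we introduce auxiliary modes $d_j$ in the vacuum and put $Z_j=a_j+d_j^\dagger$. All the operators $Z_j$ and $Z_j^\dagger$ commute, and their moments in the state $|\psi,0\rangle$ are the moments of $Q$. The vector

$$
|\Psi_g\rangle=g(Z,Z^\dagger)|\psi,0\rangle
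$$

therefore has norm $\|g\|$. Since $[d_i,Z_j]=\delta_{ij}$ and $[d_i,Z_j^\dagger]=0$, we have $d_j|\Psi_g\rangle=|\Psi_{\partial_jg}\rangle$.

Let $\hat n_d$ be the total number of auxiliary photons. The identity $\sum_{|\lambda|=r}d^{\dagger\lambda}d^\lambda/\lambda!=\binom{\hat n_d}{r}$ gives

$$
S(u,0;g)=\langle\Psi_g|(1-u)^{\hat n_d}|\Psi_g\rangle .
$$

Only the factors $Z_j$ create auxiliary photons. For $g\in\mathcal P_{k,l}$ the vector $|\Psi_g\rangle$ thus contains at most $k$ of them. Moreover $Q$ is real, so $S(0,v;g)=S(v,0;\bar g)$, with $\bar g\in\mathcal P_{l,k}$. It follows that

$$
S(u,0;g)\ge(1-u)^k\|g\|^2,\qquad S(0,v;g)\ge(1-v)^l\|g\|^2. \tag{13}
$$

Next we restore the mixed derivatives. From Eq. (12),

$$
\frac{\partial^2}{\partial u\,\partial v}S(u,v;g)=\sum_{i,j=1}^NS(u,v;\partial_i\bar\partial_jg).
$$

Integrating over a rectangle, we obtain

$$
S(u,v;g)=S(u,0;g)+S(0,v;g)-\|g\|^2+\sum_{i,j}\int_0^u\!du'\!\int_0^v\!dv'\,S(u',v';\partial_i\bar\partial_jg). \tag{14}
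$$

We claim that, *if $(1-u)^k+(1-v)^l\ge1$, then every $g\in\mathcal P_{k,l}$ satisfies*

$$
S(u,v;g)\ \ge\ \big[(1-u)^k+(1-v)^l-1\big]\,\|g\|^2 . \tag{15}
$$

The proof is by induction on $\min(k,l)$. If $k=0$ or $l=0$, the last term of Eq. (14) vanishes and Eq. (13) gives the claim. Otherwise $\partial_i\bar\partial_jg\in\mathcal P_{k-1,l-1}$, and throughout the rectangle

$$
(1-u')^{k-1}+(1-v')^{l-1}\ge(1-u)^k+(1-v)^l\ge1 .
$$

By the induction hypothesis every integrand in Eq. (14) is nonnegative, and Eq. (13) again gives the claim. The number of modes does not enter the bound.

We now set $u=v=1-\nu$, so that $x_j\ge-u$ for all $j$. Equations (10), (11) and (15) give our main inequality. *If $\nu^k+\nu^l\ge1$, then for any number of modes, any input and any $f\in\mathcal P_{k,l}$,*

$$
\langle:\!|f|^2\!:\rangle_{\rm out}\ \ge\ (\nu^k+\nu^l-1)\,\|g\|^2\ \ge\ 0. \tag{16}
$$

*In particular, the output has no nonclassicality of order $k$ when*

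$$
\nu\ge2^{-1/k}. \tag{17}
$$

*By Eq. (8), this holds for every pump history as soon as all gains reach $G_k$.*

For $k=1$ this proves the limit found numerically in Ref. [5], for all inputs and all pump profiles. For large $k$ one has $G_k=k/\ln2+1/2+O(1/k)$. As an example, after a gain of 20 dB no test of order below 69 can succeed.

### 4.2 Input states that reach the limit

We now show that the condition $\nu^k+\nu^l\ge1$ cannot be weakened. The idea is to build collective oscillators whose quanta consist of $k$ photons in different modes, and then to squeeze these oscillators. Squeezing of products of amplitudes goes back to Hillery [19], and the collective states are those of Dicke [20].

Let $k,l\ge1$. Take a group of $kR$ modes with amplitudes $\alpha_{ri}$, arranged in $R$ rows of $k$ modes, and with noise $\nu_a\le1$. Take a second group of $lR$ modes with amplitudes $\beta_{ri}$, in $R$ rows of $l$ modes, and with noise $\nu_b\le1$. Define

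$$
w=\frac1{\sqrt R}\sum_{r=1}^R\prod_{i=1}^k\alpha_{ri},\qquad w'=\frac1{\sqrt R}\sum_{r=1}^R\prod_{i=1}^l\beta_{ri},
$$

and let $\hat w,\hat w'$ be the corresponding products of annihilation operators. We choose $f\in\mathcal P_{k,l}$ such that $f_G=w-\bar w'$.

Call a row full if each of its modes holds one photon. In either group, let $|D_n\rangle$ be the normalized equal superposition of all configurations with $n$ full rows and $R-n$ empty ones. Counting configurations gives

$$
\hat w|D_n\rangle=\sqrt{\eta_n}\,|D_{n-1}\rangle,\qquad \eta_n=n(R-n+1)/R,
$$

and the same holds for $\hat w'$. For an integer $M$ with $1\le M\le R$, we take the input

$$
|\psi\rangle=\sum_{n=0}^M\gamma_n|D_n\rangle|D_n\rangle,\qquad \gamma_n=\frac{M-n}{\sqrt{M(M+1)(2M+1)/6}}. \tag{18}
$$

These coefficients satisfy

$$
\sum_{n=1}^Mn(\gamma_{n-1}-\gamma_n)^2=\frac3{2M+1}. \tag{19}
$$

We also have $2\gamma_n(\gamma_{n-1}-\gamma_n)=\gamma_{n-1}^2-\gamma_n^2-(\gamma_{n-1}-\gamma_n)^2$ and $\sum_nn(\gamma_{n-1}^2-\gamma_n^2)=1$. Since $\eta_n\ge n(1-M/R)$, it follows that

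$$
\langle:\!|w-\bar w'|^2\!:\rangle_{\rm in}=-2\sum_{n=1}^M\eta_n\gamma_n(\gamma_{n-1}-\gamma_n)\le-\Big(1-\frac MR\Big)\Big(1-\frac3{2M+1}\Big). \tag{20}
$$

Now we add the noise according to Eq. (5). It affects only those terms of $|w-\bar w'|^2$ that contain an amplitude together with its own conjugate. These are the terms of $|w|^2$ and $|w'|^2$ in which the two row indices coincide.

In the first group, the noise replaces $\prod_i\hat n_{ri}$ by $\prod_i(\hat n_{ri}+\nu_a)$. The increase is $\nu_a^k$ for an empty row and $(1+\nu_a)^k-1$ for a full one. At most $M$ rows are full, and $(1+\nu_a)^k-1-\nu_a^k\le2^k-2$. The first group therefore adds at most $\nu_a^k+(2^k-2)M/R$. The second group is treated in the same way. Together with Eq. (20), this gives

$$
\langle:\!|f|^2\!:\rangle_{\rm out}\ \le\ \nu_a^k+\nu_b^l-1+\frac3{2M+1}+(2^k+2^l)\frac MR . \tag{21}
$$

Suppose that $\delta=1-\nu_a^k-\nu_b^l>0$. Then the right-hand side is negative for $M\ge3/\delta$ and $R\ge2(2^k+2^l)M/\delta$.

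Taking $l=k$ and $\nu_a=\nu_b$, we conclude that *identical amplifiers can deliver an output that is nonclassical at order $k$, for some number of modes and some input, if and only if $\nu<2^{-1/k}$. For the ideal amplifier this means $G<G_k$.* The polynomial used here has total degree $k$. The threshold is therefore the same for the matrix of moments of total degree up to $2k$.

Let us also consider a single mode. The one-photon input was examined in Ref. [8], and Eq. (19) gives an explicit bound for it. For this input $\langle:\!p\!:\rangle_{\rm in}=(p+\Lambda p)(0)$. By Eq. (5), for $\nu>0$ the output $P$ function in the variable $z=|\alpha|^2/(G\nu)$ is $\nu^{-1}(z-1+\nu)e^{-z}dz$.

Choose $f=\sum_{n=0}^k\gamma_nL_n(z)\in\mathcal P_{k,k}$, with $M=k+1$ and $L_n$ the Laguerre polynomials. Orthonormality and the recurrence $zL_n=(2n+1)L_n-(n+1)L_{n+1}-nL_{n-1}$ show that $\int_0^\infty zf^2e^{-z}dz$ equals the sum in Eq. (19). Hence

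$$
\langle:\!|f|^2\!:\rangle_{\rm out}=\frac1\nu\Big[\frac3{2k+3}-(1-\nu)\Big]. \tag{22}
$$

For the ideal amplifier this is negative when $G<1+2k/3$. The optimal single-mode gain limit $G_k^{(1)}$ thus obeys

$$
1+\frac{2k}3\ \le\ G_k^{(1)}\ \le\ G_k\ <\ 1+\frac k{\ln2}. \tag{23}
$$

The two ends differ by a factor smaller than 2.17.

### 4.3 Entanglement

Divide the modes between two parties, with amplitudes $\alpha$ and $\beta$. Let $\nu_a$ and $\nu_b$ be the smallest noise parameters of the two parties, each replaced by 1 if it exceeds 1. The criteria of Shchukin and Vogel [21] detect entanglement through

$$
{\rm Tr}\big[\rho_{\rm out}^{\Gamma}\,\hat f^\dagger\hat f\big]<0, \tag{24}
$$

where $\Gamma$ is the transposition on the second party. We consider all operators $\hat f=\;:\!f\!:$ of total degree at most $k$.

Wick's theorem gives $\hat f^\dagger\hat f=\sum_\lambda:\!|\bar\partial^\lambda f|^2\!:/\lambda!$, with $\lambda$ running over the multi-indices of all modes. The transposition exchanges $\beta$ and $\bar\beta$ in normally ordered symbols. Writing $\tilde f$ for $f$ after this exchange, we have

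$$
{\rm Tr}\big[\rho_{\rm out}^{\Gamma}\hat f^\dagger\hat f\big]=\sum_{\lambda,\mu}\frac1{\lambda!\,\mu!}\big\langle:\!|\bar\partial_\alpha^\lambda\partial_\beta^\mu\tilde f|^2\!:\big\rangle_{\rm out}. \tag{25}
$$

We apply Eq. (10) to each term. Under the rescaling, a derivative in mode $j$ produces a factor $G_j^{-1/2}$. Equation (11) then sums the series:

$$
{\rm Tr}\big[\rho_{\rm out}^{\Gamma}\hat f^\dagger\hat f\big]=D_{x+x',\,x+y'}(g),\qquad g=e^{\sum_jx_j\Lambda_j}\tilde f_G\in\mathcal P_{k,k}. \tag{26}
$$

Here $x'_j=1/G_j$ on the modes of the second party, $y'_j=1/G_j$ on those of the first, and the other components vanish.

By Eq. (8), $x_j+1/G_j\ge0$. So all components of $x+x'$ are at least $-(1-\nu_a)$, and all components of $x+y'$ are at least $-(1-\nu_b)$. Equations (11) and (15), with $u=1-\nu_a$ and $v=1-\nu_b$, show that *no input satisfies Eq. (24) when*

$$
\nu_a^k+\nu_b^k\ge1. \tag{27}
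$$

Conversely, let each party use identical amplifiers and suppose that Eq. (27) fails. Take the input (18) with $l=k$, and choose $f$ such that $f_G=w-w'$. Only the term $\lambda=\mu=0$ remains in Eq. (25), and it is the quantity bounded in Eq. (21). It is negative for large enough $M$ and $R$. *Hence Eq. (27) is the exact threshold.*

For $k=1$, Eq. (27) is the known condition for Gaussian states [15]. For two ideal amplifiers of equal gain it reads $G\ge G_k$. Beyond this gain the output may still be entangled [8,15,16], but no test (24) of degree $k$ reveals it.

### 4.4 Classical description of the output moments

One may ask for more than Eq. (2), namely for a classical state having the same moments as the output. This excludes every inference of nonclassicality from those moments, including the tests of Ref. [12].

We use a standard fact from the moment problem [22]. Let $V$ be a finite-dimensional space of real functions that contains the constants. Consider a normalized linear functional on $V$ that is strictly positive on all nonnegative, nonzero elements. Such a functional is an average over finitely many points. Indeed, it lies in the interior of the cone dual to the nonnegative elements. That cone is the closure of the convex cone generated by point evaluations, and a convex set has the same interior as its closure.

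We begin with photon counting, and assume $\nu>2^{-1/k}$. A polynomial of degree at most $2k$ in $I=|\alpha|^2$ that is nonnegative for $I\ge0$ is a sum of terms $f_1(I)^2$ and $If_2(I)^2$, with $\deg f_1\le k$ and $\deg f_2\le k-1$ [22]. Both $f_1$ and $\alpha f_2$ belong to $\mathcal P_{k,k}$. For a single-mode Fock input, Eq. (16) makes the output average of any such nonzero polynomial strictly positive. The output factorial moments up to order $2k$ are therefore those of a classical intensity distribution.

For $N$ modes, Eq. (5) shows that the joint factorial moments depend only on the input photon-number distribution. We may thus replace the input by a mixture of products of Fock states, and mix the corresponding products of classical distributions. *For $\nu>2^{-1/k}$, any $N$ and any input, a single classical state reproduces all the output moments $\langle\prod_ja_j^{\dagger r_j}a_j^{r_j}\rangle$ with $r_1,\dots,r_N\le2k$.*

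For general moments we need a different estimate. In Appendix A we prove that every polynomial $p$ of total degree at most $K\ge1$ satisfies

$$
\mathbb E|\Lambda p|\le16NK\;\mathbb E|p| \tag{28}
$$

for pure inputs of bounded photon number.

Let $p$ be nonnegative and nonzero, and put $p_1=e^{\sum_j(\nu_j-\nu)\Lambda_j}p_G$. This is a Gaussian average of translates of $p_G$, so it is also nonnegative and nonzero. Expanding the exponential in Eq. (6) and iterating Eq. (28), we find

$$
\langle:\!p\!:\rangle_{\rm out}=\mathbb E\big[e^{-(1-\nu)\Lambda}p_1\big]\ge\big(2-e^{16NK(1-\nu)}\big)\,\mathbb E[p_1]. \tag{29}
$$

This linear inequality extends to all inputs, as explained in Sec. 3.1. Since $Q$ is positive almost everywhere, $\mathbb E[p_1]>0$. Since $e^{2/3}<2$, the right-hand side is strictly positive when $1-\nu\le1/(24NK)$.

It follows that, *if all gains are at least $24NK$, the output moments of total degree up to $K$ are exactly those of a finite mixture of coherent states.* For fixed $N$ the linear dependence on $K$ is optimal. Indeed, for $K=4k$, Eq. (22) shows that a gain of at least $1+K/6$ is necessary.

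## 5 Loss of nonclassicality during the onset of amplification

We now return to an amplifier that starts in a damping regime, with the same rates for all modes. Let $G_{\min}\le1$ be the smallest gain reached up to time $t$. Equation (7) gives $\nu(t)\ge1/G_{\min}-1/G(t)$. Nonclassicality of order $k$ therefore requires

$$
G(t)<\frac{G_{\min}}{1-2^{-1/k}G_{\min}} . \tag{30}
$$

This bound is sharp, because the estimate for $\nu$ is an equality for pure damping followed by ideal amplification. To recover the initial signal level, $G=1$, while keeping nonclassicality of order $k$, one needs $G_{\min}>1/(1+2^{-1/k})$. For squeezing and subPoissonian statistics, the gain must never have dropped to $2/3$.

In the model of Ref. [5], in dimensionless time $\tau$, the rates are

$$
A(\tau),\,C(\tau)=\frac{A'}2\big[1\pm\tanh(\tau-\tau_0)\big]+B',
$$

with $A'>0$ and $B'\ge0$. Equation (4) gives

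$$
G=\Big[\frac{\cosh(\tau-\tau_0)}{\cosh\tau_0}\Big]^{A'},\qquad \nu=\frac12\Big(1-\frac1G\Big)+\Big(\frac{A'}2+B'\Big)\int_0^\tau\frac{d\tau'}{G(\tau')}. \tag{31}
$$

Here $\nu$ increases strictly. By Secs. 4.1 and 4.2, the longest possible lifetime $\tau_k$ of order-$k$ nonclassicality, over all inputs and numbers of modes, is the root of

$$
\nu(\tau_k)=2^{-1/k}. \tag{32}
$$

Since $C>0$ and $G\to\infty$, Eq. (8) shows that $\nu$ reaches 1 at a finite time $\tau_\infty$. From then on every output is classical. The lifetimes accumulate at this time, and $d\nu/d\tau=A/G$ gives

$$
\tau_\infty-\tau_k=\frac{\ln2}{k}\,\frac{G(\tau_\infty)}{A(\tau_\infty)}+O(k^{-2}). \tag{33}
$$

The rate of onset has a strong effect. Take $\tau_0=B'=0$. Then $G\ge1$, and the integral in Eq. (8) is at most $(A'/2)\ln2$. For a fast onset, $A'\to0$, the gain $G(\tau_k)$ therefore tends to $G_k$. The limits (1) thus cannot be improved even within this family of profiles.

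For $A'=2$, instead, one has $G=\cosh^2\tau$ and $\nu=\tanh\tau+\frac12\tanh^2\tau$. Solving Eq. (32) gives

$$
G(\tau_k)=\frac1{2\sqrt{\sigma_k}-\sigma_k},\qquad \sigma_k=1+2^{1-1/k}. \tag{34}
$$

The two cases are compared in the following table.

| Order $k$ | 1 | 2 | 3 | $\infty$ |
|---|---|---|---|---|
| Gain limit for $A'\to0$ | 2 | 3.414 | 4.847 | $\infty$ |
| Gain limit for $A'=2$ | 1.207 | 1.442 | 1.588 | 2.155 |

## 6 Conclusions

We have determined how much gain each order of nonclassicality can withstand in a linear amplifier with arbitrary time-dependent rates. The pump history enters only through the noise parameter $\nu$, and nonclassicality of order $k$ can survive if and only if $\nu^k<1/2$. The cloning limit is thus the first member of the sequence $G_k=1/(1-2^{-1/k})$. Moment tests of entanglement have the exact threshold $\nu_a^k+\nu_b^k=1$. Although an ideal amplifier can preserve nonclassicality at any gain, the order of the moments needed to see it grows in proportion to the gain.

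Two questions remain open. The sharpness of $G_k$ relies on inputs with many modes, and for one mode at $k\ge2$ we have only the bounds (23). Also, the gain $24NK$ that guarantees a classical description of all moments is not optimized, and we do not know whether its dependence on $N$ is necessary.

## Appendix A

We prove Eq. (28). It is an inequality of Bernstein–Markov type; for the Gaussian measure such inequalities are studied in Ref. [23]. We use the translation invariance of polyanalytic Fock spaces [24], and the device, standard in weighted approximation, of replacing the Gaussian weight by a polynomial.

For a pure input of bounded photon number, $Q=\pi^{-N}|F(\alpha)|^2e^{-|\alpha|^2}$, where $F$ is a holomorphic polynomial. Fix all variables except $z=\alpha_j$, and put

$$
h=pF^2,\qquad J=\int|h(z)|\,e^{-|z|^2}d^2z .
$$

Then $\bar\partial h=(\bar\partial p)F^2$, and $h$ has degree at most $K$ in $\bar z$. Define

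$$
h_z(\zeta)=h(z+\zeta)\,e^{-2\bar z\zeta-|z|^2}=\sum_{m\ge0}\sum_{n=0}^Kc_{mn}(z)\,\zeta^m\bar\zeta^n .
$$

This function satisfies

$$
|h_z(\zeta)|=e^{|\zeta|^2}\,|h(z+\zeta)|\,e^{-|z+\zeta|^2},\qquad c_{01}(z)=e^{-|z|^2}\,\bar\partial h(z). \tag{A1}
$$

For real $s$, the angular average

$$
\Phi_z(s)=\frac1{2\pi}\int_0^{2\pi}h_z(se^{i\theta})\,e^{i\theta}d\theta=\sum_{n=1}^Kc_{n-1,n}(z)\,s^{2n-1}
$$

is a polynomial in $s$. By Eq. (A1), $\int|\Phi_z(s)|\,d^2z\le e^{s^2}J$.

Choose a phase $\chi(z)$ such that $\chi c_{01}=|c_{01}|$, and set

$$
T(s)=\Big(1-\frac{s^2}K\Big)^K\int\chi(z)\,\Phi_z(s)\,d^2z .
$$

This polynomial has degree less than $4K$. On the interval $|s|\le\sqrt K$ we have $0\le(1-s^2/K)^K\le e^{-s^2}$, and so $|T(s)|\le J$.

Bernstein's inequality [25] states that a polynomial of degree $n$ bounded by $J$ on $[-b,b]$ has a derivative at the origin of modulus at most $nJ/b$. Therefore

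$$
\int|\bar\partial h|\,e^{-|z|^2}d^2z=T'(0)\le4\sqrt K\,J .
$$

Integrating over the remaining variables, with their Gaussian weights, gives $\mathbb E|\bar\partial_jp|\le4\sqrt K\,\mathbb E|p|$. Applying this to $\bar p$ gives the same bound for $\partial_j$. Hence $\mathbb E|\Lambda_jp|\le16K\,\mathbb E|p|$, and summation over $j$ proves Eq. (28).

## References

1. L. Mandel, E. Wolf, *Optical Coherence and Quantum Optics* (Cambridge University Press, 1995).
2. C. M. Caves, Phys. Rev. D **26**, 1817 (1982).
3. C. K. Hong, S. Friberg, L. Mandel, J. Opt. Soc. Am. B **2**, 494 (1985).
4. S. Stenholm, Phys. Scr. **T12**, 56 (1986).
5. S. Maniscalco, J. Piilo, N. Vitanov, S. Stenholm, *Transient dynamics of linear quantum amplifiers*, arXiv:quant-ph/0412018.
6. M. Hillery, D. Yu, Phys. Rev. A **45**, 1860 (1992).
7. G. S. Agarwal, K. Tara, Phys. Rev. A **47**, 3160 (1993).
8. H. Nha, G. J. Milburn, H. J. Carmichael, *Linear amplification and quantum cloning for non-Gaussian continuous variables*, arXiv:1009.2306.
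9. G. S. Agarwal, K. Tara, Phys. Rev. A **46**, 485 (1992).
10. E. Shchukin, Th. Richter, W. Vogel, Phys. Rev. A **71**, 011802(R) (2005).
11. J. K. Korbicz, J. I. Cirac, J. Wehr, M. Lewenstein, Phys. Rev. Lett. **94**, 153601 (2005).
12. T.-A. Ohst, B. Yadin, B. Ostermann, T. de Wolff, O. Gühne, H.-C. Nguyen, *Revealing hidden physical nonclassicality with nonnegative polynomials*, arXiv:2403.09807.
13. C. T. Lee, Phys. Rev. A **44**, R2775 (1991).
14. G. S. Agarwal, S. Chaturvedi, *How much quantum noise of amplifiers is detrimental to entanglement*, arXiv:0906.2743.
15. S. N. Filippov, M. Ziman, *Entanglement sensitivity to signal attenuation and amplification*, arXiv:1405.1754.
16. K. K. Sabapathy, J. S. Ivan, R. Simon, Phys. Rev. Lett. **107**, 130501 (2011).
17. K. E. Cahill, R. J. Glauber, Phys. Rev. **177**, 1882 (1969).
18. H. P. Yuen, J. H. Shapiro, IEEE Trans. Inf. Theory **26**, 78 (1980).
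19. M. Hillery, Phys. Rev. A **40**, 3147 (1989).
20. R. H. Dicke, Phys. Rev. **93**, 99 (1954).
21. E. Shchukin, W. Vogel, Phys. Rev. Lett. **95**, 230502 (2005).
22. K. Schmüdgen, *The Moment Problem* (Springer, 2017).
23. A. Eskenazis, P. Ivanisvili, *Dimension independent Bernstein–Markov inequalities in Gauss space*, arXiv:1808.01273.
24. N. L. Vasilevski, Oper. Theory Adv. Appl. **117**, 371 (2000).
25. P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).
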